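# The entropic index of power-law symbolic sequences and its regression to unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buiatti, Grigolini and Palatella found numerically that the Tsallis block entropy of sequences made of strings with length distribution $p(l)\propto l^{-\mu}$ grows linearly at $q\approx(\mu-2)^{0.13}$. They conjectured that this index drifts back to 1 as the window length $N$ grows. We prove the conjecture and find the exact asymptotic law, for every $\mu>1$, every finite alphabet and every positive, regularly varying distribution of the run length $L$. No fixed $q\ne1$ gives linear growth. For large $N$, exactly one index $q_N$ below saturation makes the entropy locally straight, and $1-q_N=[a(\mu)+o(1)]\,P(L>N)/\eta$, where $\eta$ is the entropy per run. The amplitude is $a(\mu)=3-\mu$ for $\mu\ge2$, and is fixed by a Mittag-Leffler function for $\mu<2$. It is continuous at $\mu=2$, where it has a corner. The threshold at $\mu=3$ is produced by the removal of the constant words. When these are kept, $1-q_N$ is positive and of order $P(L=N)$ for all $\mu>2$, with an explicit amplitude.

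&nbsp;

Symbolic sequences with power-law correlations are met in genomes, in written texts and in the coarse-grained orbits of intermittent maps. Block entropies are a standard probe of these correlations. For intermittent dynamics, the Shannon block entropy settles into linear growth at a power-law rate when the mean length of the laminar phases is finite, and it grows sublinearly when that mean diverges [1–4].

Buiatti, Grigolini and Palatella (BGP) [5] proposed to absorb this slow regression into the index of the Tsallis entropy [6],
$$H_q(N)=\frac{Z_q(N)-1}{1-q},\qquad Z_q(N)=\sum_w p(w)^q, \tag{1}$$
where $w$ runs over words of length $N$ and $H_1$ is the Shannon entropy. They used windows of at most ten symbols and discarded the constant words, which they call *border strings*. The index that straightens $H_q(N)$ was fitted by
$$q=(\mu-2)^{\alpha},\qquad\alpha\approx0.13,\qquad 2\le\mu\le3, \tag{2}$$
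with $q=1$ for $\mu>3$, and $q=0$ was argued for $\mu<2$. In a note they conjectured that the index returns to 1 as an inverse power of $N$.

Wada and Saito [7] recast the linearity requirement as the additivity of a conditional entropy. Ribeiro *et al.* [8] repeated the simulation with two to four symbols, describing no removal of border strings, and concluded that the Tsallis entropy is extensive at an index below 1. To our knowledge, the index of these sequences has only been determined numerically.

Several analytical results lie close to this problem. Marzen and Crutchfield [9] computed the excess entropy of power-law renewal processes. They treated the infinite-mean case by conditioning on the presence of an event, a device akin to removing the border strings. Aaronson and Park [10] obtained Mittag-Leffler limit laws for the information of systems with infinite invariant measure. The singularity of the pressure of intermittent maps at $q=1$ is well understood [3,11], and so is the finite-size scaling of the related pinning models [12,13]. These results do not give the index. It depends on a second difference in $N$ and, for $\mu\ge2$, on a term that vanishes in the scaling limit.

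The purpose of this paper is to determine the index rigorously, for all $\mu>1$.

The generator of Refs. [5,8] concatenates independent strings. Each is filled with one of $K\ge2$ equally likely symbols and has a length $N_y\ge1$ with
$$P(N_y>j)=\Big(\frac{A}{A+j}\Big)^{\mu-1}. \tag{3}$$
Neighboring strings may carry the same symbol, so we work with *runs*, the maximal blocks of equal symbols. The run lengths are independent copies of a variable $L$. Each run takes one of the $K-1$ symbols different from the preceding one, uniformly and independently of the lengths. We treat every sequence of this kind for which
$$f_j\equiv P(L=j)=j^{-\mu}\ell(j)>0\quad(j\ge1),\qquad\mu>1, \tag{4}$$
with $\ell$ slowly varying. We write
$$T_j=P(L>j),\qquad m_n=\sum_{j=0}^nT_j,\qquad \eta=\sum_{j\ge1}f_j\ln\frac{K-1}{f_j},\qquad\theta=\min(\mu-1,1).$$
The mean run length is $m=m_\infty\le\infty$, and $\eta$ is the entropy per run, which is finite and positive. Karamata's theorem [14] gives
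$$\frac{nf_n}{T_n}\to\mu-1,\qquad\frac{nT_n}{m_n}\to1-\theta. \tag{5}$$
The letters $c$ and $C$ denote positive constants, and $\asymp$ means that a ratio lies between two such constants.

The generator (3) satisfies (4). To see this, let $\pi_j=P(N_y=j)$. A run contains $r$ strings with probability $(K-1)K^{-r}$. Let $S$ be the total length of $r-1$ strings. According to whether or not one string is longer than $j/2$,
$$\pi^{*r}_j=r\sum_{s<j/2}P(S=s)\,\pi_{j-s}+O\big(r\,(j/r)^{-\mu}P(S\ge j/2)\big).$$
Thus $\pi_j^{*r}/\pi_j$ tends to $r$ and is at most $Cr^{\mu+1}$. If $\mu>2$, the mean of $S$ is $O(r)$, and the ratio is $r+O(r^{\mu+2}/j)$. Summing over $r$ gives
$$f_j=\frac{K}{K-1}(\mu-1)A^{\mu-1}j^{-\mu}\,[1+o(1)], \tag{6}$$
where the $o(1)$ is $O(1/j)$ when $\mu>2$.

We now slide a window of length $N$ along the sequence, discard the border strings and normalize the remaining counts. From here on $n=N-2$. A non-constant word shows runs of lengths $i+1,l_1,\dots,l_k,j+1$, with $i,j,k\ge0$ and $i+j+\sum_r l_r=n$. Attach each occurrence of the word to the run boundary at its first change of symbol. The runs form a stationary ergodic process even when $m=\infty$. The number of occurrences per boundary therefore converges almost surely to $K^{-1}(K-1)^{-k-1}T_if_{l_1}\cdots f_{l_k}T_j$.

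Let $T(z)$ and $F(z)$ be the generating functions of $T_j$ and $f_j$, and put $U=1/(1-F)=\sum_j u_jz^j$. Since $TU=1/(1-z)$, the total weight of the non-constant words is $[z^n]T^2U=m_n$. For an infinitely long sequence the measured probabilities are thus
$$p(w)=\frac{T_i\,f_{l_1}\cdots f_{l_k}\,T_j}{K(K-1)^{k+1}\,m_n}. \tag{7}$$
This holds for every $\mu>1$.

Let $\Delta^2$ be the centered second difference in the window length, taken at fixed $q$. The entropy is locally straight when
$$\Delta^2H_q(N)\equiv H_q(N+1)-2H_q(N)+H_q(N-1)=0. \tag{8}$$

**Theorem.** *Assume (4). In (a)–(c) the border strings are discarded.*

*(a) At fixed $q$, $H_q(N)$ grows exponentially if $q<1$ and is bounded if $q>1$. Moreover $H_1(N)\sim\eta N/m_N$.*

*(b) Fix $X>0$. For all large $N$, Eq. (8) has exactly one root $q_N$ in the interval $0\le q\le1+Xm_N/N$. In this interval $\Delta^2H_q(N)$ is positive below $q_N$ and negative above it. The root obeys*
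$$1-q_N=[a(\mu)+o(1)]\frac{T_N}{\eta},\qquad a(\mu)=\begin{cases}\Gamma(2-\mu)\,x_*,&1<\mu<2,\\[2pt]3-\mu,&\mu\ge2,\end{cases} \tag{9}$$
*where $x_*>0$ is the only real solution of*
$$\sum_{k\ge1}\frac{k\,(k\theta-1)\,x^{k-1}}{\Gamma(k\theta+2-\theta)}=0. \tag{10}$$

*(c) For the generator (3) with $\mu=3$, $1-q_N\sim mf_N\ln N/\eta^2$.*

*(d) Let $\mu>2$ and keep the border strings. Then (a) and (b) hold with (9) replaced by*
$$1-q_N\sim\Big[\ln\frac{\mu-1}{\mu-2}-\frac1{\mu-1}\Big]\frac{m\,f_N}{\eta^2}. \tag{11}$$

The proof starts from an exact identity. Put $\epsilon=1-q$, $T_{[q]}=\sum_j T_j^qz^j$ and $F_{[q]}=(K-1)^\epsilon\sum_j f_j^qz^j$. Summing the $q$th power of (7) over lengths and symbols gives
$$Z_q(N)=[K(K-1)]^\epsilon\,m_n^{-q}\,W_n,\qquad W=\sum_nW_nz^n=\frac{T_{[q]}^2}{1-F_{[q]}}. \tag{12}$$
Introduce the series $G=F_{[q]}-F$ and $D=F_{[q]}-1+(1-z)T_{[q]}$. They have no constant term, and their coefficients are
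$$g_j=(K-1)^\epsilon f_j^q-f_j,\qquad d_j=(K-1)^\epsilon f_j^q+T_j^q-T_{j-1}^q.$$
Substituting $(1-z)T_{[q]}=1-F_{[q]}+D$ twice, and expanding $1/(1-F_{[q]})$ in powers of $G$, we get
$$(1-z)^2W=(1-z)T_{[q]}+Y,\qquad Y=D+\sum_{k\ge0}V^{(k)},\qquad V^{(k)}=D^2G^kU^{k+1}. \tag{13}$$
Lower-case letters denote coefficients, $S_n[y]=\sum_{j\le n}y_j$, and $\nabla W_n=W_n-W_{n-1}$. Then
$$\nabla W_n=T_n^q+S_n[y],\qquad\Delta^2W_n=y_{n+1}-(T_n^q-T_{n+1}^q). \tag{14}$$
The advantage of (13) is that the second difference has been taken exactly. We shall need only the leading behavior of $u_n$, and no estimate of its differences.

The normalization $\phi_n=m_n^{-q}$ is handled by the product rule
$$\Delta^2(\phi W)_n=W_n\Delta^2\phi_n+\phi_{n+1}\Delta^2W_n-(\phi_{n-1}-\phi_{n+1})\nabla W_n. \tag{15}$$
Since $T_n/m_n$ and $f_n/T_n$ are $O(1/n)$, Taylor's formula gives, for bounded $q$,
$$\begin{aligned}\phi_{n-1}-\phi_{n+1}&=2q\,\phi_n\frac{T_n}{m_n}\,[1+O(1/n)],\\ \Delta^2\phi_n&=\phi_n\Big\{q\frac{f_{n+1}}{m_n}+\frac{T_n^2}{m_n^2}\,[q(q+1)+O(1/n)]\Big\}.\end{aligned} \tag{16}$$

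Besides standard facts on regular variation [14], we use the renewal theorem in the following form. Under (4),
$$u_n\sim\frac{b_n}{n\,\Gamma(\theta)},\qquad b_n\equiv\frac{n}{\Gamma(2-\theta)\,m_n}. \tag{17}$$
This is due to Erdős, Feller and Pollard for $m<\infty$, to Erickson for $\mu=2$ and $m=\infty$, and to Doney for $1<\mu<2$ [15]. The sequence $b_n$ is regularly varying with index $\theta$.

We first examine the neighborhood of $q=1$. Define
$$\mathcal E(x)=\sum_{k\ge0}\gamma_kx^k,\qquad\psi(x)=\sum_{k\ge1}k\theta(k\theta-1)\gamma_kx^{k-1},\qquad\gamma_k=\frac{\Gamma(2-\theta)}{\Gamma(k\theta+2-\theta)}.$$
Thus $\mathcal E=\Gamma(2-\theta)E_{\theta,2-\theta}$ is a Mittag-Leffler function. For $\mu\ge2$ one has $\mathcal E(x)=e^x$ and $\psi(x)=xe^x$.

**Lemma 1.** *Let $\epsilon=x/(\eta b_n)$. Uniformly for $x$ in compact subsets of the complex plane,*
$$Z_q(N)\to\mathcal E(x),\qquad\psi_n(x)\equiv\frac{n^2\Delta^2H_q(N)}{\eta b_n}\to\psi(x). \tag{18}$$

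*Proof.* It suffices to let $x$ run through a convergent sequence. Then $\epsilon\ln n\to0$. Put $\omega_j=f_j\ln(j+1)$. For $j\le n+1$, the derivative of $t^q-t$ on $[T_j,T_{j-1}]$ is $O(|\epsilon|\ln(j+1))$. Hence
$$|g_j|+|d_j|\le C|\epsilon|\,\omega_j\qquad(j\le n+1). \tag{19}$$
At fixed $j$, $g_j/\epsilon$ tends to $f_j\ln[(K-1)/f_j]$, and $d_j/\epsilon$ tends to
$$\dot d_j=f_j\ln\frac{K-1}{f_j}-T_j\ln T_j+T_{j-1}\ln T_{j-1}. \tag{20}$$
Both limiting sequences have sum $\eta$.

The sequence $\omega$ is summable, and splitting the convolution at its midpoint shows $\omega*\omega\le C\omega$. So the coefficients of $D^2G^k/\epsilon^{k+2}$, up to order $n+1$, are bounded by $C_k\omega_j$. They converge termwise to a sequence of sum $\eta^{k+2}$.

Convolve these coefficients with a positive regularly varying sequence $\beta$ of index greater than $-1$. By dominated convergence, the terms with $j\le n/2$ give $[\eta^{k+2}+o(1)]\beta_n$. The other terms give $O(\omega_nS_n[\beta])=O(n\omega_n\beta_n)=o(\beta_n)$. The same splitting shows $\omega*u\le Cu$.

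By (17) and the beta integral for convolutions of regularly varying sequences,
$$[z^n](1-z)^{-s}U^r\sim\frac{n^{s-1}b_n^r}{\Gamma(r\theta+s)}\qquad(r\ge1,\ s=0,1,2).$$
Taking this sequence as $\beta$, with $r=k+1$, we obtain
$$[z^n]\frac{V^{(k)}}{(1-z)^s}=\frac{n^{s-1}}{b_n}\Big[\frac{x^{k+2}}{\Gamma((k+1)\theta+s)}+o(1)\Big]. \tag{21}$$

To sum over $k$ we need a uniform bound. By (19) and $\omega*u\le Cu$, the coefficients of $V^{(k)}$ up to order $n+1$ are dominated by those of $(C|\epsilon|)^{k+2}U^{k+1}$. Fix $B\ge1$. Among $r$ indices that add up to $n$, one is at least $n/r$, and Potter's bounds give $u_j\le Cru_n$ for $n/r\le j\le n$. Inserting the weights $e^{-Bj/n}$, we find
$$u_n^{*r}\le Ce^Br^2u_n\,U(e^{-B/n})^{r-1},\qquad S_n[u^{*r}]\le e^B\,U(e^{-B/n})^r.$$
The coefficient with $s=2$ is at most $(n+1)S_n[u^{*r}]$. Now $U(e^{-B/n})\sim B^{-\theta}b_n$, so $B$ can be chosen with $C|\epsilon|U(e^{-B/n})\le1/2$ for all large $n$. The left side of (21) is then $O\big(n^{s-1}b_n^{-1}(k+1)^22^{-k}\big)$, uniformly in $k$, and (21) can be summed.

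The term $D$ of $Y$ obeys (21) with $k=-1$ and $1/\Gamma(0)=0$. The terms containing $T^q$ in (13) and (14) follow from (5) and from $T_j^q/T_j\to1$, uniformly for $j\le n+1$. With $\nu_k=k\theta+1-\theta$, the outcome is
$$\frac{W_n}{m_n}\to\sum_{k\ge0}\gamma_kx^k,\qquad\frac{n\nabla W_n}{m_n}\to\sum_{k\ge0}\nu_k\gamma_kx^k,\qquad\frac{n^2\Delta^2W_n}{m_n}\to\sum_{k\ge0}\nu_k(\nu_k-1)\gamma_kx^k. \tag{22}$$
By (5) and (16),
$$m_n\phi_n\to1,\qquad nm_n(\phi_{n-1}-\phi_{n+1})\to2\nu_0,\qquad n^2m_n\Delta^2\phi_n\to\nu_0(\nu_0+1).$$
Insert these limits in (15) and use
$$\nu_0(\nu_0+1)+\nu_k(\nu_k-1)-2\nu_0\nu_k=k\theta(k\theta-1).$$
This yields $Z_q\to\mathcal E(x)$ and $n^2\Delta^2Z_q\to x\psi(x)$. Finally, $\psi_n=n^2\Delta^2Z_q/x$ is entire, so the maximum principle allows us to divide by $x$. ∎

Next we exclude roots further from $q=1$, down to $q=0$.

**Lemma 2.** *There is an $X_0$ such that, for all large $n$, $\Delta^2H_q(N)>0$ whenever $X_0/b_n\le\epsilon\le1$.*

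*Proof.* Let $r_j=f_j/T_{j-1}$. The inequalities $qr\le1-(1-r)^q\le r$ give
$$(K-1)^\epsilon-r_j^\epsilon\le d_j/f_j^q\le(K-1)^\epsilon-r_j^\epsilon+\epsilon.$$
Both $\ln[(K-1)/r_j]$ and $\ln[(K-1)/f_j]$ are $\asymp\ln(j+1)$. Therefore, uniformly in $j\ge1$ and $0<\epsilon\le1$,
$$d_j\asymp g_j\asymp f_j^q\min\{1,\epsilon\ln(j+1)\}. \tag{23}$$
In particular, all coefficients of the $V^{(k)}$ are nonnegative.

For each fixed integer $r$, (23) implies $d_j\le C_rd_{\lceil j/2r\rceil}$, and so $S_n[d]\le C'_rS_{n/r}[d]$ for large $n$. The last bound also holds for $g$ and $u$. A partial sum up to $n$ of an $r$-fold convolution lies between the products of the partial sums up to $n/r$ and up to $n$. Putting $\lambda=S_n[d]\,S_n[u]$, we get, for each fixed $k$,
$$S_n[v^{(k)}]\asymp S_n[d]\,\lambda^{k+1}. \tag{24}$$
Also $\lambda\ge d_1S_n[u]\ge c\,\epsilon b_n\ge cX_0$. We take $X_0$ so large that $\lambda\ge1$.

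We claim that $T_n^q\le CS_n[d]$. If $\epsilon\ln n\le1$, the identity $T*u=1$ and the monotonicity of $T_j$ give $T_n^q\le CT_n\le C/S_n[u]\le CS_n[d]$. Otherwise (23) gives $S_n[d]\ge cnf_n^q\ge c(nf_n)^q\ge c'T_n^q$.

By (17) and the positivity of $u_j$, there is a $c_0>0$ with $ju_{j-1}\ge c_0S_{j-1}[u]$ for all $j\ge1$. For $Q=zU$ this says that $zQ'\ge c_0Q/(1-z)$ coefficientwise. Now $V^{(k)}$ is $Q^{k+1}$ times a power series with nonnegative coefficients. The Leibniz rule therefore gives
$$j\,v_j^{(k)}\ge(k+1)c_0\,S_j[v^{(k)}]. \tag{25}$$

Fix $k_0$ with $(k_0+1)c_0\ge4$, and let $\Sigma=\sum_{k\ge k_0}S_n[v^{(k)}]$. By (24) and the claim, the quantities $T_n^q$, $S_n[d]$ and $S_n[v^{(k)}]$ with $k<k_0$ are all $O(\Sigma/\lambda)$. Moreover $T_n^q-T_{n+1}^q\le r_{n+1}T_n^q\le CT_n^q/n$. Equations (14) and (25) now give
$$\Delta^2W_n\ge\frac{(4-C/\lambda)\,\Sigma}{n+1},\qquad\nabla W_n\le(1+C/\lambda)\,\Sigma. \tag{26}$$
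Since $m_n$ is concave, $\phi_n$ is convex. Since $m_{n+1}/m_{n-1}\le1+2/n$, we have $\phi_{n-1}-\phi_{n+1}\le2\phi_{n+1}/n$. By (15),
$$\Delta^2(\phi W)_n\ge\phi_{n+1}\big[\Delta^2W_n-(2/n)\nabla W_n\big].$$
By (26), this is positive once $X_0$ and $n$ are large. ∎

We can now locate the root. The limit $\psi$ has exactly one real zero, and $\psi'>0$ there. For $\mu\ge2$ this is clear from $\psi=xe^x$.

For $\theta<1$, the derivative of $x^{1-1/\theta}\psi(x)$ is a series with nonnegative terms. This function thus increases on $(0,\infty)$, with positive derivative, from $-\infty$ to $+\infty$. That gives one simple positive zero $x_*$. To exclude $x\le0$, note that $Z_q=\sum_w p\,e^{\epsilon\ln(1/p)}$ has nonnegative $x$-derivatives on the real axis, and hence so has $\mathcal E$. Being analytic, nondecreasing, nonnegative and not identically zero, $\mathcal E'$ is positive. Consequently
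$$\psi(x)=\theta(\theta-1)\mathcal E'(x)+\theta^2x\,\mathcal E''(x)<0\qquad(x\le0).$$

By Lemma 1, $\psi_n$ and $\psi_n'$ converge uniformly on bounded intervals. Together with Lemma 2, this proves the existence, uniqueness and sign statements in (b). It also shows that the root $x_n$ of $\psi_n$ tends to the zero of $\psi$. For $\mu<2$ we have $1/b_n\sim\Gamma(2-\mu)T_n$, which proves the first line of (9).

For $\mu\ge2$ the root tends to 0, where $\psi'=1$. The mean value theorem gives $x_n=-\psi_n(0)[1+o(1)]$, that is,
$$1-q_N=-\frac{m_n^2}{\eta^2}\,\Delta^2H_1(N)\,[1+o(1)]. \tag{27}$$
It remains to find the curvature of the Shannon entropy. Let a dot denote $\partial_\epsilon$ at $\epsilon=0$. From (12),
$$H_1(N)=\ln[K(K-1)]+\ln m_n+\dot W_n/m_n. \tag{28}$$
Each $V^{(k)}$ is $O(\epsilon^2)$, so $\dot y_j=\dot d_j$. Equations (14) and (20) then give, for every $\mu>1$,
$$\nabla\dot W_n=\eta+O(T_n\ln n),\qquad\Delta^2\dot W_n=f_{n+1}\Big[\ln\frac{(K-1)T_n^2}{f_{n+1}}+2+o(1)\Big]. \tag{29}$$
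In particular $\dot W_n\sim\eta n$. Applying (15) and (16), with $q=1$, to (28) yields
$$\Delta^2H_1=\frac{f_{n+1}\dot W_n-2T_n\nabla\dot W_n}{m_n^2}+\frac{\Delta^2\dot W_n}{m_{n+1}}+O\Big(\frac{f_n}{m_n}+\frac{nT_n^2}{m_n^3}\Big). \tag{30}$$
For $\mu\ge2$, $m_n$ is slowly varying and $nT_n/m_n\to0$. The last two terms of (30) are therefore $o(T_n/m_n^2)$. By (5), the first term is $\eta T_n[\mu-3+o(1)]/m_n^2$. Inserting this in (27) completes the proof of (b).

For the generator (3) at $\mu=3$, Eq. (6) gives $nf_{n+1}-2T_n=O(f_n)$, and (29) gives $\dot W_n=\eta n+O(1)$. The first and last terms of (30) are then $O(f_n)$. The middle term is asymptotic to $-f_n\ln n/m$. With (27), this proves (c).

For (a), let $0\le q<1$. The series $F_{[q]}$ and $T_{[q]}$ have radius of convergence 1 and positive coefficients, and $F_{[q]}(1)>1$. Thus $F_{[q]}(z_q)=1$ for some $z_q\in(0,1)$. This simple pole is the only singularity of $W$ in $|z|\le z_q$, so $W_n\sim Cz_q^{-n}$. For $q<0$ we use $Z_q\ge Z_0$. For $q>1$ we have $H_q\le1/(q-1)$. The formula for $H_1$ follows from (28).

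Let us now restore the border strings, with $\mu>2$. A run of length $L$ contains $(L-N+1)_+$ constant windows, and this number has mean $R_n=m-m_n$. Equation (12) becomes
$$Z_q(N)=K^\epsilon m^{-q}\big[(K-1)^\epsilon W_n+R_n^q\big], \tag{31}$$
and (a) follows as before.

Note that $R_n\sim nT_n/(\mu-2)$. In the setting of Lemma 1, $R_n^q\to0$ and $n^2\Delta^2R_n^q=O(n^2f_n)\to0$, so (22) again gives (18). In the setting of Lemma 2, $\Delta^2R_n^q\ge-CR_n^{q-2}T_n^2\ge-C'T_n^q/n$, and this is dominated by the first bound in (26). Both lemmas therefore remain true, and so do the uniqueness of the root and Eq. (27).

Differentiating (31) gives
$$H_1=\ln(Km)+\frac{m_n\ln(K-1)+\dot W_n-R_n\ln R_n}{m}.$$
Here $\Delta^2m_n=-f_{n+1}$, and Taylor's formula gives
$$\Delta^2(-R_n\ln R_n)=-f_{n+1}(\ln R_n+1)-\frac{T_n^2}{R_n}\,[1+o(1)].$$
The ratio $T_n^2/(f_{n+1}R_n)$ tends to $\rho=(\mu-2)/(\mu-1)$. When we add (29), the growing logarithms cancel and leave
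$$\Delta^2H_1(N)\sim\frac{f_N}{m}\,(\ln\rho+1-\rho). \tag{32}$$
The bracket is strictly negative. Equation (27) now gives (11), and the proof of the theorem is complete. ∎

Let us compare these results with the numerical picture. For the generator (3) and $\mu\ne3$, Eq. (9) reads
$$1-q_N\sim\frac{K}{K-1}\,\frac{a(\mu)}{\eta}\Big(\frac AN\Big)^{\mu-1}. \tag{33}$$
Together with (c), this proves the regression conjectured by BGP and supplies its exponent and amplitude. The regression also occurs for $\mu\le2$, where $q=0$ had been expected. Part (a) shows that the linear growth seen at $q<1$ in Refs. [5,8] cannot persist for long windows.

The vanishing of $q$ at $\mu=2$ in Eq. (2) does not occur at any fixed window either. The probabilities (7) are positive and continuous in $\mu$, and $\Delta^2H_0(N)=K^{N-1}(K-1)^2>0$. The roots of (8) therefore stay away from 0 as $\mu\to2$, for every $N\ge3$.

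A singularity at $\mu=2$ does survive, in the amplitude. With $\delta=2-\mu$ and Euler's constant $\gamma_E$, Eq. (10) reads
$$-\delta+\big[1-(\tfrac12+\gamma_E)\delta\big]x+x^2=0,$$
up to terms of third order in $(\delta,x)$. The implicit function theorem gives $x_*=\delta+(\gamma_E-\frac12)\delta^2+O(\delta^3)$. Since $\Gamma(\delta)=\delta^{-1}[1-\gamma_E\delta+O(\delta^2)]$,
$$a(\mu)=1-\tfrac12(2-\mu)+O\big((2-\mu)^2\big)\qquad(\mu\uparrow2). \tag{34}$$
The amplitude is thus continuous at $\mu=2$, and its slope jumps from $1/2$ to $-1$.

BGP associated the threshold $\mu=3$ with the central limit theorem. The threshold is real: for their generator, $q_N$ is eventually below 1 if $\mu\le3$ and above 1 if $\mu>3$. Its origin, however, is the normalization. Removing the border strings replaces $1/m$ by $1/m_n$ in (28). This adds to the entropy a term proportional to $nR_n\propto n^{3-\mu}$, which is concave for $2<\mu<3$ and convex for $\mu>3$. With the border strings kept, Eq. (11) shows no threshold at $\mu=3$, and the regression is faster by one power of $N$.

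The sign and order of $1-q_N$ are not tied to the local criterion (8). Consider any test of linearity that sets to zero a nonzero combination, with nonnegative weights, of the $\Delta^2H_q(M)$ with $N\le M\le\Lambda N$, where $\Lambda$ is fixed. Collinearity of the entropies at $N$, $2N$ and $3N$ is an example. By the sign statement in (b), every solution in the stated interval lies between the smallest and the largest $q_M$. Only the amplitude can depend on the test.

Nor does the upper end of that interval hide a regime of entropy growth. Since $Z_q$ decreases with $q$ and $\mathcal E(-\infty)=0$, for large $X$ and $N$ the entropy beyond it is within an arbitrarily small fraction of its ceiling $1/(q-1)$. We stress that the theorem concerns infinitely long renewal sequences and large windows. It does not give the numerical values measured at $N\le10$ on finite samples.

In summary, the entropic index of these sequences is a function of the window length as well as of $\mu$. For $\mu\neq3$, its distance from 1 is asymptotically the probability that a run outlasts the window, divided by the entropy per run and multiplied by an amplitude that depends on $\mu$ alone. Equation (9) replaces the fitted law (2) over the whole range $\mu>1$.

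---

[1] P. Szépfalusy and G. Györgyi, Phys. Rev. A **33**, 2852 (1986).

[2] P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA **85**, 4591 (1988).

[3] X.-J. Wang, Phys. Rev. A **40**, 6647 (1989).

[4] J. Freund, W. Ebeling and K. Rateitschak, Phys. Rev. E **54**, 5561 (1996).

[5] M. Buiatti, P. Grigolini and L. Palatella, Physica A **268**, 214 (1999); chao-dyn/9902006.

[6] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[7] T. Wada and T. Saito, *When non-extensive entropy becomes extensive*, cond-mat/0105419.

[8] H. V. Ribeiro, E. K. Lenzi, R. S. Mendes, G. A. Mendes and L. R. da Silva, Braz. J. Phys. **39**, 444 (2009); arXiv:1001.2855.

[9] S. E. Marzen and J. P. Crutchfield, *Statistical signatures of structural organization: the case of long memory in renewal processes*, arXiv:1512.01859.

[10] J. Aaronson and K. K. Park, *Predictability, entropy and information of infinite transformations*, arXiv:0705.2148.

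[11] T. Prellberg and J. Slawny, J. Stat. Phys. **66**, 503 (1992).

[12] C. Richard and A. J. Guttmann, *Poland–Scheraga models and the DNA denaturation transition*, cond-mat/0302514.

[13] J. Sohier, *Finite size scaling for homogeneous pinning models*, arXiv:0802.1040. The appearance of Mittag-Leffler scaling functions is expected from Refs. [10,12,13], and the expansion about the critical renewal sequence in (13) is a familiar tool for pinning models.

[14] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Secs. 1.5 and 1.7.

[15] P. Erdős, W. Feller and H. Pollard, Bull. Amer. Math. Soc. **55**, 201 (1949); K. B. Erickson, Trans. Amer. Math. Soc. **151**, 263 (1970); R. A. Doney, Probab. Theory Relat. Fields **107**, 451 (1997), Theorem B. The three cases are collected under hypothesis (4) in the introduction of K. S. Alexander and Q. Berger, arXiv:1603.05536.
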